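\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\bdim}{\overline{\dim}\,}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\title[Littlewood's conjecture and units]{Littlewood's conjecture over rings with infinitely many units and resonances of bounded geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

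\begin{abstract}
Let $\OO$ be the ring of $\SSS$-integers of a number field, and suppose that $\OO$ has infinitely many units. We prove that, for every real number $\alpha$, Littlewood's conjecture over $\OO$ holds for all pairs $(\alpha,\beta)$, with the possible exception of one ring depending on $\alpha$ and of its CM-extensions. The exceptional ring, if there is one, is some $\Z[1/p]$ or the ring of integers of a real quadratic field. No set of pairs is discarded, and no entropy assumption is made. Over $\Z$ we show that for every $\alpha$, for all primes $p$ but at most one, and for every $\beta$, the Littlewood constants of the pairs $(\alpha,p^j\beta)$ have infimum zero. We also prove Littlewood's conjecture for three numbers with two of the factors replaced by the norm form of a real quadratic field, again with at most one exceptional field for each $\alpha$.
\end{abstract}

\maketitle

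\section{Introduction}

Fix a number field $K$ together with a finite set $\SSS$ of places which includes the archimedean ones. Write $\OO$ for the ring of $\SSS$-integers, $K_\SSS=\prod_{v\in\SSS}K_v$, and $|x|_\SSS=\prod_{v\in\SSS}|x_v|_v$, the absolute values being normalized. To $\alpha,\beta\in K_\SSS$ we attach the decomposable form $q(q\alpha-r)(q\beta-s)$ and its minimum
$$
m_\OO(\alpha,\beta)=\inf\{\,|q|_\SSS\,|q\alpha-r|_\SSS\,|q\beta-s|_\SSS\ :\ q,r,s\in\OO,\ q\ne0\,\}.
$$
We say that \emph{Littlewood's conjecture over $\OO$ holds for $(\alpha,\beta)$} if $m_\OO(\alpha,\beta)=0$. For $\OO=\Z$ this is the classical problem.

Tomanov \cite{To} proved that a product of linearly independent linear forms over $K_\SSS$ with discrete values on $\OO^n$ is proportional to a form over $\OO$. He also proposed an $\SSS$-adic version of the conjecture of Cassels and Swinnerton-Dyer \cite{CaSD}, which over $\Z$ implies Littlewood's conjecture. The present paper studies the Littlewood problem in that $\SSS$-adic setting, for $\#\SSS\ge2$, that is, when $\OO^*$ is infinite.

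If $\#\SSS\ge3$, the problem is settled by Berend's theorem \cite{Be}; see Proposition \ref{three}. The essential case is $\#\SSS=2$. Then $\OO^*$ has rank one, and its action on $K_\SSS/\OO$ has no rigidity. We call $\OO$ \emph{basic} if $\#\SSS=2$ and $K$ is totally real. Thus the basic rings are the rings $\Z[1/p]$ and the rings of integers of real quadratic fields. We call $\OO$ a \emph{CM-extension} of a basic ring $\OO_0$ with fraction field $F$ if $\#\SSS=2$, $K$ is a totally imaginary quadratic extension of $F$, and $\OO\cap F=\OO_0$.

Our main result is the following.

\begin{thm}\label{main}
For every $\alpha_0\in\R$ there is a basic ring $\OO_0$ with the following property. Let $\#\SSS\ge2$, and suppose that $\OO$ is neither $\OO_0$ nor a CM-extension of $\OO_0$. Let $\alpha\in K_\SSS$ satisfy $\alpha_v=\alpha_0$ at all archimedean places $v$. Then
$$
m_\OO(\alpha,\beta)=0\quad\text{for every }\beta\in K_\SSS .
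$$
\end{thm}

Some particular cases are worth stating separately.

\begin{cor}\label{cor}
Let $\alpha_0\in\R$.
\begin{enumerate}
\item[(a)] For all primes $p$ but at most one, Littlewood's conjecture over $\Z[1/p]$ holds for all $\alpha,\beta\in\R\times\Q_p$ with $\alpha_\infty=\alpha_0$.
\item[(b)] For all real quadratic fields $K$ but at most one, Littlewood's conjecture over the ring of integers of $K$ holds for $(\alpha_0,\beta)$, for all $\beta\in K\otimes\R$.
\item[(c)] The conclusion of $\mathrm{(b)}$ holds, without exception, for every number field of degree at least $3$ which is not a quartic CM-field.
\end{enumerate}
\end{cor}

The method also gives statements in which the denominators are rational integers. Let $\langle x\rangle$ be the distance from $x\in\R$ to the nearest integer.

\begin{thm}\label{powers}
For every $\alpha\in\R$ there is an integer $b_0\ge2$ such that, for every integer $b\ge2$ which is not a power of $b_0$ and every $\beta\in\R$,
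$$
\inf_{j\ge0}\ \liminf_{n\to\infty}\ n\,\langle n\alpha\rangle\,\langle n b^j\beta\rangle=0 .
$$
\end{thm}

For a real quadratic field $K$ with ring of integers $R$, and for $\xi\in K\otimes\R=\R^2$, put $\langle\xi\rangle_K=\inf_{r\in R}|\Nm(\xi-r)|$, where $\Nm(\xi_1,\xi_2)=\xi_1\xi_2$.

\begin{thm}\label{twisted}
Let $\alpha\in\R$. For all real quadratic fields $K$ but at most one, and for every $\beta\in\R^2$,
$$
\liminf_{n\to\infty}\ n\,\langle n\alpha\rangle\,\langle n\beta\rangle_K=0 .
$$
\end{thm}

If $R$ is replaced by the split ring $\Z\times\Z$, then $\langle n\beta\rangle_K$ becomes $\langle n\beta_1\rangle\langle n\beta_2\rangle$, and the last formula becomes Littlewood's conjecture for three numbers.

Let us compare these results with earlier work. Einsiedler, Katok and Lindenstrauss \cite{EKL} proved that the classical conjecture holds outside a set of Hausdorff dimension zero. Einsiedler and Kleinbock \cite{EK} obtained $p$-adic analogues. Einsiedler and Lindenstrauss \cite{EL} extended the underlying classification of measures to general arithmetic quotients. These theorems require positive entropy, and so they give no conclusion for a pair whose orbit has zero entropy. In the mixed Littlewood problem, conclusions valid for every real number have been obtained when two multiplicative structures on the denominators are prescribed in advance; see \cite{EK} and the paper of Harrap and Haynes \cite{HH}. In our setting only one such structure is given, namely a cyclic group of units. The second one has to come from the geodesic of an arbitrary badly approximable number, which need not be periodic.

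We proceed as follows. A counterexample yields a compact invariant set in a torus bundle over a minimal set $Z$ of the geodesic flow. By \cite{EKL} and \cite{EL} this set has zero entropy. We magnify small differences in the fibers, as Furstenberg did in the proof of his theorem on non-lacunary semigroups \cite{Fu}. It turns out that the flow on $Z$ must keep time with the unit, in a strong sense which we express through box dimension and call resonance. A counting argument shows that $Z$ can resonate with only one commensurability class of real units. For other ways of obtaining positive dimension from one multiplier and an auxiliary sequence, see Katz \cite{Ka}.

We do not prove the classical conjecture of Littlewood or the conjecture in \cite{To}. We also do not know whether the exceptions allowed above ever occur, or whether the condition on $\alpha$ in Theorem \ref{main} can be dropped when $\#\SSS=2$. Remark \ref{sharp} explains why our argument leaves an exception.

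The notation is fixed in \S2. Resonances are studied in \S3, whose main result is Proposition \ref{key}. In \S4 we derive the entropy statement that we need. Theorem \ref{main} and its corollary are proved in \S5, and Theorems \ref{powers} and \ref{twisted} in \S6.

\section{Preliminaries: notation and basic facts}

\subsection{Numbers}\label{numbers}
We write $R$ for the ring of integers of $K$, and $V=K\otimes\R=\prod_{v\mid\infty}K_v$. The ring $R$ is a lattice in $V$, and $\R$ is embedded in $V$ diagonally. The norm $\Nm:V\to\R$ satisfies $|\Nm(x)|=\prod_{v\mid\infty}|x_v|_v$. Each archimedean $K_v$ is identified with $\R$ or $\C$, and $|\cdot|$ without a subscript is the usual modulus. The notation $m_R$ refers to the case where $\SSS$ consists of the archimedean places.

We call $\lambda\in R$ a \emph{multiplier} in each of the following two cases:
\begin{enumerate}
\item[(I)] $K$ has one archimedean place $v$, and $|\lambda_v|>1$;
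\item[(II)] $K$ has two archimedean places, and $\lambda$ is a unit of infinite order.
\end{enumerate}
We put $I=\Z_{\ge0}$ in case (I) and $I=\Z$ in case (II). In case (II), by Kronecker's theorem, $|\lambda_v|>1$ at one place and $|\lambda_v|<1$ at the other.

Suppose that a subfield $F$ of $K$ contains a subgroup of finite index in $\OO^*$. Let $\SSS_F$ be the set of places of $F$ all of whose extensions to $K$ lie in $\SSS$. Then $\OO\cap F$ is the ring of $\SSS_F$-integers, and the unit theorem gives $\#\SSS_F=\#\SSS$. Therefore
\begin{equation}\label{places}
\text{$\SSS$ consists of exactly one place above each place in $\SSS_F$.}
\end{equation}

\subsection{A torus bundle}\label{bundle}
Let $X=\SL_2(\R)/\SL_2(\Z)$ be the space of unimodular lattices in $\R^2$, and let $a_t=\diag(e^{-t},e^t)$. Set
$$
E=\{(x,\varphi):x\in X,\ \varphi\in\Hom(x,V/R)\},\qquad W=\Hom_\R(\R^2,V).
$$
For $w\in W$ we denote by $w|_x$ the restriction of $w$ to $x$, reduced modulo $R$. The group $\SL_2(\R)\ltimes W$ acts on $E$ by
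$$
(g,w)(x,\varphi)=(gx,\ \varphi\circ g^{-1}+w|_{gx}).
$$
The action is transitive with discrete stabilizers. The fibers of $E\to X$ are tori. An element $\lambda\in R$ acts by $(x,\varphi)\mapsto(x,\lambda\varphi)$, and this action commutes with $a_t$.

Write $w(u_1,u_2)=u_1w_++u_2w_-$ with $w_\pm\in V$. Then $a_t$ multiplies $w_+$ by $e^t$ and $w_-$ by $e^{-t}$. Hence the eigenvalues of $\Ad(a_t)$ on the Lie algebra of $\SL_2(\R)\ltimes W$ are $e^{\pm2t}$, $e^{\pm t}$ and $1$, the last one occurring only in the direction of the flow.

\subsection{Dimension}
Quotients of Lie groups carry the metrics induced by right invariant Riemannian metrics. For a relatively compact set $Q$ we write $\bdim Q$ for its upper box dimension. Thus $\bdim Q\le1$ means that $Q$ can be covered by $\delta^{-1-o(1)}$ sets of diameter at most $\delta$ as $\delta\to0$. Equivalently, its $\delta$-separated subsets have at most $\delta^{-1-o(1)}$ points. This dimension is unchanged by taking closures and does not increase under Lipschitz maps.

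\subsection{The minimal set attached to $\alpha_0$}\label{minimal}
Let $\alpha_0\in\R$ be badly approximable, that is, $\inf_{n\ge1}n\langle n\alpha_0\rangle>0$. Put
$$
x_0=\{(n,n\alpha_0-m):n,m\in\Z\}\in X .
$$
By Mahler's criterion $\{a_tx_0:t\ge0\}$ is relatively compact. We choose, once and for all, a compact minimal set $Z(\alpha_0)$ of the flow $a_t$ inside the set of limit points of $a_tx_0$ as $t\to+\infty$. This choice does not depend on $K$, $\SSS$ or $\beta$.

\section{Resonances of minimal sets}

Throughout this section $Z\subset X$ is a compact minimal set of the flow $a_t$.

\subsection{Uniqueness of the resonance}
For $c\in\C^*$ with $|c|\ne1$, let $T_c$ be the two-dimensional torus $\C^*/c^{\Z}$. On $Z\times T_c$ consider the flow $(x,z)\mapsto(a_tx,e^tz)$. Let $Z(c,x)$ be the orbit closure of $(x,1)$.

\begin{defn}
The set $Z$ \emph{resonates} with $c$ if $\bdim Z(c,x)\le1$ for some $x\in Z$.
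\end{defn}

The inequality then holds for every $x'\in Z$. Indeed, by minimality $Z(c,x)$ contains a point $(x',z)$, and so it contains the translate of $Z(c,x')$ by $z$. Note also that $T_c=T_{1/c}$.

\begin{prop}\label{unique}
\begin{enumerate}
\item[(a)] If $Z$ resonates with $c$, then $c/|c|$ is a root of unity.
\item[(b)] If $Z$ resonates with $c$ and with $c'$, then $\log|c|/\log|c'|\in\Q$.
\end{enumerate}
\end{prop}

{\bf Proof.} (a) Otherwise the positive real numbers have dense image in $T_c$. Then $Z(c,x)$ projects onto $T_c$, and so $\bdim Z(c,x)\ge2$.

(b) Put $\theta=\log|c|$ and $\theta'=\log|c'|$, and fix $x\in Z$. The sets
$$
J=\{(a_tx,\,t\bmod\theta):t\in\R\},\qquad J'=\{(a_tx,\,t\bmod\theta'):t\in\R\}
$$
are Lipschitz images of subsets of $Z(c,x)$ and $Z(c',x)$. So both have upper box dimension at most $1$.

We first show that $J'$ has very few branches over a small subset of $Z$. Since $Z$ is compact and the flow has no fixed points, there are $s_0,\kappa,L>0$ such that
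$$
d(a_sy,a_{s'}y)\ge\kappa|s-s'|,\qquad d(a_sy,a_sy')\le L\,d(y,y')
$$
for all $y,y'\in Z$ and $s,s'\in[0,s_0]$. Put $C=(L+1)/\kappa$. Let $Q\subset Z$ have diameter at most $\delta$. Let $(y_i,\tau_i)$, $1\le i\le M$, be points of $J'$ with $y_i\in Q$ and with the $\tau_i$ pairwise at distance at least $\delta$. The points
$$
(a_sy_i,\ \tau_i+s),\qquad 1\le i\le M,\quad s\in[0,s_0]\cap C\delta\Z,
$$
belong to $J'$ and are $\delta$-separated. For equal values of $s$ this is seen in the second coordinate. For $s\ne s'$ we have $d(a_sy_i,a_{s'}y_j)\ge\kappa C\delta-L\delta=\delta$. Hence $Ms_0/(C\delta)\le\delta^{-1-o(1)}$, that is,
\begin{equation}\label{branches}
M\le\delta^{-o(1)},\quad\text{uniformly in }Q.
\end{equation}

Now cover $J$ by $\delta^{-1-o(1)}$ sets of diameter at most $\delta$. Consider the times $t$ for which $(a_tx,t\bmod\theta)$ lies in a given one of these sets. For such $t$, the residue $t\bmod\theta$ lies in one arc of length $2\delta$. By (\ref{branches}), the residue $t\bmod\theta'$ lies in a union of $\delta^{-o(1)}$ arcs of length $2\delta$. Consequently the line
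$$
\{(t\bmod\theta,\ t\bmod\theta'):t\in\R\}\subset\R/\theta\Z\times\R/\theta'\Z
$$
has upper box dimension at most $1$. It is therefore not dense, which means that $\theta/\theta'\in\Q$. \qed

\subsection{Invariant sets of zero entropy}
The next lemma is a standard property of hyperbolic flows. By the entropy of a compact $a_t$-invariant set we mean the topological entropy of $a_1$ on it.

\begin{lem}\label{dim}
If $D\subset E$ is compact, $a_t$-invariant and of zero entropy, then $\bdim D\le1$.
\end{lem}

{\bf Proof.} Fix $\eta>0$ which is small compared with the injectivity radius on $D$. Let $T$ be a positive integer, and let $y,y'\in D$ satisfy $d(a_ny,a_ny')\le\eta$ for all integers $|n|\le T$. Write $a_ny'=\exp(\xi_n)a_ny$ with $\|\xi_n\|\le2\eta$. The vectors $\xi_{n+1}$ and $\Ad(a_1)\xi_n$ are both within the injectivity radius and describe the same point, so they are equal. Thus $\|\Ad(a_{\pm T})\xi_0\|\le2\eta$. By \ref{bundle}, the components of $\xi_0$ transversal to the flow are $O(e^{-T})$.

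For a given $y$, the set of such $y'$ is therefore covered by $O(e^T)$ balls of radius $e^{-T}$. Since the entropy is zero, $D$ is covered by $e^{o(T)}$ sets of this kind. \qed

\subsection{Main proposition}

\begin{prop}\label{key}
Let $\lambda\in R$ be a multiplier. Let $Y\subset E$ be a compact set lying over $Z$ and invariant under $a_t$, $t\in\R$, and under $\lambda^j$, $j\in I$. Suppose that $Y$ has zero entropy and contains a point $(x,\varphi)$ with $\varphi$ of infinite order. Then $Z$ resonates with $\lambda_v$ for every archimedean place $v$.
\end{prop}

{\bf Proof.} Fix $v$ and put $c=\lambda_v$. Replacing $\lambda$ by $\lambda^{-1}$ in case (II) if necessary, we assume that $|c|>1$. Consider the set of differences
$$
D=\{(y,\psi-\psi'):(y,\psi),(y,\psi')\in Y\}.
$$
It is compact and invariant under $a_t$ and $\lambda$. It is a factor of a closed invariant subset of $Y\times Y$, so it has zero entropy. By Lemma \ref{dim}, $\bdim D\le1$.

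Let $W_v=\Hom_\R(\R^2,K_v)\subset W$, with the norm $\|w\|=\max(|w_+|,|w_-|)$. We claim that there is a sequence of non-zero vectors $w^{(i)}\in W_v$ such that
\begin{equation}\label{seed}
w^{(i)}\to0\quad\text{and}\quad (x,w^{(i)}|_x)\in D .
\end{equation}
Every non-zero element of $R$ divides a positive integer, and $\varphi$ has infinite order. So the points $\lambda^j\varphi$, $j\in I$, are distinct, and their closure $\Phi$ in the torus $\Hom(x,V/R)$ is infinite. In case (I) we have $W_v=W$, and (\ref{seed}) follows from the compactness of $\Phi$.

In case (II), $\lambda^{-1}$ is a homeomorphism of $\Phi$. A homeomorphism of an infinite compact metric space is never positively expansive (this is Schwartzman's theorem; see \cite{CK}). Hence for every $\eta>0$ there are distinct $\psi,\psi'\in\Phi$ such that $\lambda^{-j}(\psi-\psi')$ is within $\eta$ of zero for all $j\ge0$. Let $\eta$ be small, and let $w\in W$ be the small lift of $\psi-\psi'$. By induction on $j$, the small lift of $\lambda^{-j}(\psi-\psi')$ is $\lambda^{-j}w$. As $\lambda^{-1}$ expands at the other archimedean place, we get $w\in W_v$. This proves (\ref{seed}).

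Passing to a subsequence, we find a sign $\sigma\in\{+1,-1\}$ such that $|w^{(i)}_\sigma|=\|w^{(i)}\|$ for all $i$. Choose $\rho>0$ so small that $(y,w)\mapsto(y,w|_y)$ is a bi-Lipschitz embedding of $Z\times\{w\in W_v:\|w\|\le\rho\}$ into $E$. The set
$$
D_0=\{(y,w)\in Z\times W_v:\ (y,w|_y)\in D,\ \|w\|\le\rho,\ |w_\sigma|\ge\rho/|c|\}
$$
is compact, and $\bdim D_0\le1$. Let $P\subset Z\times T_c$ be its image under the Lipschitz map
$$
(y,w)\mapsto\big(y,\ (w_\sigma)^{\sigma}\bmod c^\Z\big).
$$
Then $P$ is compact and $\bdim P\le1$.

Put $\ell_i=\log(\rho/\|w^{(i)}\|)$, so that $\ell_i\to\infty$. Let $0\le\sigma t\le\ell_i$. There is an integer $j\ge0$ with
$$
\rho/|c|<|c|^je^{\sigma t}\|w^{(i)}\|\le\rho .
$$
Apply $\lambda^ja_t$ to the point (\ref{seed}). The coordinate $w^{(i)}_\sigma$ is multiplied by $c^je^{\sigma t}$ and the other coordinate by $c^je^{-\sigma t}$. We therefore obtain a point of $D_0$, and its image in $P$ is
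$$
(a_tx,\ e^tz_i),\qquad\text{where } z_i=(w^{(i)}_\sigma)^\sigma\bmod c^\Z .
$$
Thus $P$ contains orbit segments of the flow on $Z\times T_c$ of lengths $\ell_i\to\infty$. A limit point $(y,z)$ of their midpoints has its whole orbit in $P$. So $P$ contains a translate of $Z(c,y)$, and $\bdim Z(c,y)\le1$. \qed

\begin{remark}\label{sharp}
Sets $Y$ as in Proposition \ref{key} do exist. Let $Z$ be a closed geodesic, with $x\in Z$ and $a_\theta x=x$, $\theta>0$. Then $\lambda=e^\theta$ is a unit of norm $1$ in a real quadratic field $K$. The automorphisms $a_\theta$ and $\lambda$ of the four-dimensional fiber over $x$ agree on a two-dimensional subtorus. Take the closure of a non-trivial homoclinic orbit in this subtorus, and let $Y$ be its suspension under the flow. So the hypotheses of Proposition \ref{key} alone cannot exclude the one exception in our theorems.
\end{remark}

\section{Bounded orbits of cones}

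\subsection{Measures of positive entropy}
In this section $G=\SL_n(V)$ and $\Gamma=\SL_n(R)$, where either $K=\Q$ and $n\ge3$, or $K$ is arbitrary and $n=3$. We identify $G/\Gamma$ with the set of modules $gR^n\subset V^n$. Let $A$ be the group of diagonal matrices in $G$ whose entries are positive real numbers at every place.

We use two known theorems.

\begin{thm}[{\cite[Theorem 1.3 and Corollary 1.4]{EKL}}]\label{ekl}
Let $K=\Q$ and $n\ge3$. If an $A$-invariant ergodic probability measure on $G/\Gamma$ has positive entropy for some element of $A$, then it is not compactly supported.
\end{thm}

\begin{thm}[{\cite{EL}; see also \cite[\S2.2]{Li}}]\label{el}
Let $\mathbf L$ be a $\Q$-almost simple algebraic group of real rank at least $2$. Let $\Delta$ be an arithmetic lattice in $L=\mathbf L(\R)^\circ$, and let $A_L$ be the identity component of a maximal $\R$-split torus. Let $\mu$ be an $A_L$-invariant ergodic probability measure on $L/\Delta$ with positive entropy for some element of $A_L$. Suppose that $\mu(g\mathbf L'(\R)^\circ\Delta/\Delta)=0$ for all $g\in L$ and all reductive $\Q$-subgroups $\mathbf L'$ of smaller dimension. Then $\mu$ is $L$-invariant.
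\end{thm}

\begin{lem}\label{measure}
A compactly supported $A$-invariant ergodic probability measure $\mu$ on $G/\Gamma$ has zero entropy for every element of $A$.
\end{lem}

{\bf Proof.} In view of Theorem \ref{ekl} we may take $n=3$. Suppose that some element has positive entropy. Among the connected reductive $\Q$-subgroups of $\mathrm{R}_{K/\Q}\SL_3$, choose one of least dimension, $\mathbf L$, such that $\mu(gL\Gamma/\Gamma)>0$ for some $g\in G$. Here $L=\mathbf L(\R)^\circ$. The set $O=gL\Gamma/\Gamma$ is a closed orbit of $gLg^{-1}$.

A one-parameter subgroup of $A$ not contained in $gLg^{-1}$ would be transversal to $O$ everywhere. Its orbits would meet $O$ at countably many times, and Fubini's theorem would give $\mu(O)=0$. Hence $g^{-1}Ag\subset L$, and $\mu(O)=1$ by ergodicity.

Let $\mathfrak l\subset\mathfrak{sl}_3(K)$ be the $\Q$-Lie algebra of $\mathbf L$, and let $\mathfrak m$ be its $K$-span. We show that $\mathfrak m=\mathfrak{sl}_3(K)$. The algebra $\mathfrak m$ is reductive, being a quotient of $\mathfrak l\otimes_\Q K$. Moreover $\mathfrak m\otimes_KK_v$ contains a Cartan subalgebra of $\mathfrak{sl}_3(K_v)$ for $v\mid\infty$. So over an algebraic closure $\mathfrak m$ is a Cartan subalgebra, a Levi subalgebra $\mathfrak{gl}_2$, or $\mathfrak{sl}_3$.

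In the first case $L$ is abelian and $A$ acts on $O$ by translations, so the entropy is zero. In the second case $\mathfrak m$ has a unique invariant line $U$, which is then defined over $K$. The space $g(U\otimes\R)$ is $A$-invariant, hence a coordinate axis at each place. Every module in $O$ intersects this space in a lattice, and some element of $A$ contracts it. By Mahler's criterion no $A$-orbit in $O$ is bounded. Both cases contradict our assumptions.

Thus $\mathfrak m=\mathfrak{sl}_3(K)$. Then $\mathfrak l$ has no center and no pair of commuting non-zero ideals, so $\mathbf L$ is $\Q$-almost simple. By the minimality of $\mathbf L$, Theorem \ref{el} applies. It shows that $\mu$ is the invariant measure on $O$. Hence $O$ is compact, and $\mathbf L$ is $\Q$-anisotropic.

The algebra $\mathfrak l$ is absolutely simple over its centroid, a number field $F$. The surjection $\mathfrak l\otimes_\Q K\to\mathfrak{sl}_3(K)$ gives an embedding $F\subset K$ with $\mathfrak l\otimes_FK\cong\mathfrak{sl}_3(K)$. The real rank of $\mathbf L$ equals $\dim A$, which is twice the number of archimedean places of $K$. Therefore $F$ has as many archimedean places as $K$, and $\mathfrak l$ splits at all of them.

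If $F=K$, then $\mathfrak l$ is split. If $F\ne K$, then $F$ is totally real and $K$ is a totally imaginary quadratic extension of $F$. An outer form of type $A_2$ split by $K$ would remain outer at the real places of $F$. So $\mathfrak l$ is an inner form, attached to a central simple algebra of degree $3$. This algebra is split by a quadratic extension, hence it is split. In both cases $\mathbf L$ is isotropic, a contradiction. \qed

\subsection{Topological entropy}
The passage from measures to compact sets follows \cite[\S9]{EKL}.

\begin{prop}\label{cone}
Let $A^+\subset A$ be the exponential of a closed convex cone with non-empty interior. Let $\Omega\subset G/\Gamma$ be compact, with $A^+\Omega\subset\Omega$. Then every $a\in A^+$ has zero topological entropy on $\Omega$.
\end{prop}

{\bf Proof.} Otherwise the variational principle gives an $a$-invariant probability measure $\nu$ on $\Omega$ with $h_\nu(a)>0$. Let $B\subset\log A^+$ be a parallelepiped with non-empty interior. Let $\nu_k$ be the average of the measures $\exp(\xi)\nu$ over $\xi\in kB$. It is an $a$-invariant measure on $\Omega$, and $h_{\nu_k}(a)=h_\nu(a)$ because $A$ is commutative.

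Any limit point $\mu$ of $(\nu_k)$ is $A$-invariant. Entropy is upper semicontinuous on the $a$-invariant measures on $\Omega$ \cite[\S9]{EKL}, so $h_\mu(a)>0$. Some $A$-ergodic component of $\mu$ then contradicts Lemma \ref{measure}. \qed

\section{Proofs of Theorem \ref{main} and of its corollary}

\subsection{Three or more places}
We include this consequence of Berend's work for completeness.

\begin{prop}\label{three}
If $\#\SSS\ge3$, then $m_\OO(\alpha,\beta)=0$ for all $\alpha,\beta\in K_\SSS$.
\end{prop}

{\bf Proof.} Let $F$ be a subfield of least degree containing a subgroup of finite index in $\OO^*$. Put $\OO_F=\OO\cap F$ and $\Sigma=F_{\SSS_F}/\OO_F$. Let $U$ be any subgroup of finite index in $\OO_F^*$. It has rank at least $2$, and for each $v\in\SSS_F$ it contains an element $u$ with $|u|_v>1$. The finitely many proper subfields of $F$ meet $U$ in subgroups of smaller rank. So $U$ also contains an element all of whose positive powers generate $F$. Under these three conditions, Berend's theorem \cite{Be} says that every proper closed $U$-invariant subset of $\Sigma$ is finite. In particular, every non-empty closed $U$-invariant subset of $\Sigma$ contains a torsion point.

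The same is true in $\Sigma^d$, by induction on $d$: find a torsion point in the projection to the first factor, and pass to the fiber over it and to its stabilizer in $U$.

Choose an $F$-basis $e_1,\dots,e_d$ of $K$ in $\OO$. By (\ref{places}), $K_\SSS/\bigoplus\OO_Fe_i\cong\Sigma^d$. Applying the above to the orbit closure of $\alpha$, we find an integer $k\ge1$, units $u_i$ and elements $r_i\in\OO$ with $ku_i\alpha-r_i\to0$. Put $q_i=ku_i$. Then $|q_i|_\SSS=|k|_\SSS$. Since $K_\SSS/\OO$ is compact, we can choose $s_i\in\OO$ with $q_i\beta-s_i$ bounded. \qed

\subsection{A counterexample forces a resonance}

\begin{prop}\label{force}
Let $\alpha_0$ be badly approximable, let $\lambda\in R$ be a multiplier, and let $\beta\in V$. If
$$
\varepsilon=\inf_{j\in I}m_R(\alpha_0,\lambda^j\beta)>0,
$$
then $Z(\alpha_0)$ resonates with $\lambda_v$ for every archimedean place $v$.
\end{prop}

{\bf Proof.} Put $Z=Z(\alpha_0)$. For $x\in X$ let $x_R=x\otimes R\subset V^2$. Every $\varphi\in\Hom(x,V/R)$ extends to an $R$-linear map on $x_R$. Define
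$$
\Lambda(x,\varphi)=\{(u,z)\in x_R\times V:\ z\bmod R=\varphi(u)\}.
$$
This module is a point of $\SL_3(V)/\SL_3(R)$. It determines $x=x_R\cap\R^2$ and $\varphi$, so $\Lambda$ is a continuous injection of $E$. It intertwines $a_t$ with $\hat a_t=\diag(e^{-t},e^t,1)$.

Let $Y$ be the set of $(x,\varphi)\in E$ such that $x\in Z$ and, for all $j\in I$,
\begin{equation}\label{bad}
|\Nm(u_1u_2z)|\ge\varepsilon\quad\text{whenever }(u_1,u_2,z)\in\Lambda(x,\lambda^j\varphi),\ (u_1,u_2)\ne0 .
\end{equation}
This set is compact, and invariant under $a_t$ and under $\lambda^j$, $j\in I$. We check the other hypotheses of Proposition \ref{key}.

First, $Y$ is not empty. With $x_0$ as in \ref{minimal}, define $\varphi_0(n,n\alpha_0-m)=n\beta\bmod R$. There is a sequence $t_i\to+\infty$ such that $a_{t_i}(x_0,\varphi_0)$ converges to a point $(x,\varphi)$ with $x\in Z$. A vector of $\Lambda(x,\lambda^j\varphi)$ with $(u_1,u_2)\ne0$ is a limit of vectors
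\begin{equation}\label{limit}
\big(e^{-t_i}q_i,\ e^{t_i}(q_i\alpha_0-r_i),\ q_i\lambda^j\beta-s_i\big),
\end{equation}
where $q_i,r_i,s_i\in R$ and $(q_i,r_i)\ne0$. The second coordinate is bounded, so $q_i\ne0$ for large $i$. The norm of the product of the coordinates in (\ref{limit}) is then at least $\varepsilon$ in modulus. Hence $(x,\varphi)\in Y$.

Next, this $\varphi$ has infinite order. If $k\varphi=0$ with $k\ge1$, then $(ku,0)\in\Lambda(x,\varphi)$ for every $u\in x$, contrary to (\ref{bad}).

Finally, $Y$ has zero entropy. Let
$$
A^+=\{\diag(d_1,d_2,d_3)\in A:\ \Nm(d_3)\ge1\}.
$$
Take $a\in A^+$, $y\in Y$ and a non-zero vector $(u_1,u_2,z)\in a\Lambda(y)$. If $(u_1,u_2)\ne0$, then $|\Nm(u_1u_2z)|\ge\varepsilon$. Otherwise $z\in d_3R\setminus\{0\}$, and $|\Nm(z)|\ge1$. So these vectors avoid a fixed neighborhood of zero. By Mahler's criterion the closure $\Omega$ of $A^+\Lambda(Y)$ is compact. Since $\hat a_1\in A^+$, Proposition \ref{cone} shows that $\hat a_1$ has zero entropy on $\Omega$, and therefore on $\Lambda(Y)$.

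Proposition \ref{key} now gives the assertion. \qed

\subsection{Proof of Theorem \ref{main}}
Suppose first that $\alpha_0$ is not badly approximable. For $n,m\in\Z$ we have
$$
|n|_\SSS\,|n\alpha-m|_\SSS\le C\,|n(n\alpha_0-m)|^{[K:\Q]},
$$
with $C$ depending only on the non-archimedean components of $\alpha$. The third factor in the definition of $m_\OO$ can be kept bounded because $K_\SSS/\OO$ is compact. So $m_\OO(\alpha,\beta)=0$ for every ring $\OO$.

Now let $\alpha_0$ be badly approximable, and put $Z=Z(\alpha_0)$. Call a basic ring \emph{resonant} if $Z$ resonates with some $c$ such that a positive power of $|c|$ is a unit of this ring. Here basic rings are regarded as subrings of $\R$. Two different basic rings have no common unit other than $\pm1$. By Proposition \ref{unique}(b), at most one basic ring is resonant. Let $\OO_0$ be that ring, or any basic ring if there is none.

Suppose that $m_\OO(\alpha,\beta)>0$ for some $\OO,\alpha,\beta$ with $\#\SSS\ge2$ and $\alpha_v=\alpha_0$ for $v\mid\infty$. We must show that $\OO$ is $\OO_0$ or a CM-extension of it. By Proposition \ref{three}, $\#\SSS=2$. We claim that there are a multiplier $\lambda\in R\cap\OO^*$ and an element $\beta'\in V$ with
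\begin{equation}\label{uniform}
\inf_{j\in I}m_R(\alpha_0,\lambda^j\beta')>0 .
\end{equation}

If both places in $\SSS$ are archimedean, then $\OO=R$. Take any unit $\lambda$ of infinite order and $\beta'=\beta$. The substitution $(q,r)\mapsto(\lambda^jq,\lambda^jr)$ shows that $m_R(\alpha_0,\lambda^j\beta)=m_R(\alpha_0,\beta)$.

Otherwise $\SSS=\{\infty,\mathfrak p\}$. Let $\lambda$ generate a positive power of $\mathfrak p$. Subtracting from $\beta$ an element of $\OO$ does not change $m_\OO(\alpha,\beta)$, and $\OO$ is dense in $K_{\mathfrak p}$. So we may assume that $|\beta_{\mathfrak p}|_{\mathfrak p}\le1$. Let $q,r,s\in R$, $q\ne0$, and $j\ge0$. Use the triple $(\lambda^jq,\lambda^jr,s)$ in the definition of $m_\OO$. Since $|\lambda|_\SSS=1$, we get
$$
m_\OO(\alpha,\beta)\le\max(1,|\alpha_{\mathfrak p}|_{\mathfrak p})\cdot\big|\Nm\big(q(q\alpha_0-r)(q\lambda^j\beta_\infty-s)\big)\big| .
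$$
This gives (\ref{uniform}) with $\beta'=\beta_\infty$.

By Proposition \ref{force}, $Z$ resonates with $\lambda_v$ for every archimedean $v$. By Proposition \ref{unique}(a), there is $k\ge1$ such that all the $\lambda_v^k$ are positive real numbers. So $F=\Q(\lambda^k)$ is totally real, and it contains a subgroup of finite index in $\OO^*$. By (\ref{places}), $\OO\cap F$ is a basic ring, and $K$ has a single place above each real place of $F$. Therefore $K=F$, or $K$ is a totally imaginary quadratic extension of $F$. The ring $\OO\cap F$ is resonant, since $|\lambda_v|^k=\lambda_v^k$ is one of its units. Hence $\OO\cap F=\OO_0$. \qed

\subsection{Proof of Corollary \ref{cor}}
The rings in (a) and (b) are basic, so only $\OO_0$ itself can be excluded by Theorem \ref{main}. In (c) the field has at least two archimedean places. A ring of integers is basic only if $K$ is real quadratic, and is a CM-extension of a basic ring only if $K$ is a quartic CM-field. \qed

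\section{Applications over the rational integers}

Both theorems are evident if $\alpha$ is not badly approximable, because the last factor in each of them is bounded. So let $\alpha$ be badly approximable, and put $Z=Z(\alpha)$.

\subsection{Proof of Theorem \ref{powers}}\label{proofpowers}
Suppose that for some $b\ge2$ and $\beta\in\R$,
$$
\varepsilon=\inf_{j\ge0}\ \liminf_{n\to\infty}\ n\langle n\alpha\rangle\langle nb^j\beta\rangle>0 .
$$
We repeat the proof of Proposition \ref{force} with $K=\Q$ and $\lambda=b$. The hypothesis of that proposition was used only to bound the limit of the products of the coordinates in (\ref{limit}). Here $q_i$ is a non-zero integer for large $i$, and $q_i\alpha-r_i\to0$. As $\alpha$ is irrational, $|q_i|\to\infty$. The product in question is at least $|q_i|\langle q_i\alpha\rangle\langle q_ib^j\beta\rangle$ in modulus, so its limit is at least $\varepsilon$ in modulus, as required.

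It follows that $Z$ resonates with $b$. By Proposition \ref{unique}(b), any two integers with this property are multiplicatively dependent. Hence they are all powers of one integer $b_0$. \qed

\subsection{Proof of Theorem \ref{twisted}}
Let $K$ be real quadratic, let $\beta\in V=\R^2$, and suppose that the lower limit in the theorem is $\varepsilon>0$. Let $\lambda$ be a unit of infinite order. For $(x,\varphi)\in E$ put
$$
\Lambda'(x,\varphi)=\{(u,z)\in x\times V:\ z\bmod R=\varphi(u)\}.
$$
This is a lattice in $\R^4$ whose covolume equals that of $R$. After a fixed rescaling, $\Lambda'$ is a continuous injection of $E$ into $\SL_4(\R)/\SL_4(\Z)$. It intertwines $a_t$ with $\diag(e^{-t},e^t,1,1)$.

Let $Y$ be the set of $(x,\varphi)$ such that $x\in Z$ and $|u_1u_2\Nm(z)|\ge\varepsilon$ for all $(u,z)\in\Lambda'(x,\varphi)$ with $u\ne0$. It is compact and $a_t$-invariant. It is also invariant under $\lambda^{\pm1}$, because $(u,z)\mapsto(u,\lambda z)$ maps $\Lambda'(x,\varphi)$ onto $\Lambda'(x,\lambda\varphi)$ and preserves $|\Nm(z)|$. The limit argument of \ref{proofpowers}, with $q_i,r_i\in\Z$ and $s_i\in R$, shows that $Y$ is not empty. As before, $\varphi$ has infinite order for every $(x,\varphi)\in Y$.

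Let $A^+=\{\diag(d_1,d_2,d_3,d_4)\in A:d_3d_4\ge1\}$. Every non-zero vector $(u,z)$ of a lattice in $A^+\Lambda'(Y)$ satisfies $|u_1u_2\Nm(z)|\ge\varepsilon$ or $|\Nm(z)|\ge1$. So $A^+\Lambda'(Y)$ is relatively compact, and $Y$ has zero entropy by Proposition \ref{cone}.

By Proposition \ref{key}, $Z$ resonates with $\lambda$. Units of infinite order in different real quadratic fields are multiplicatively independent. So by Proposition \ref{unique}(b) this can happen for at most one field $K$. \qed

\begin{thebibliography}{EKL}

\bibitem[Be]{Be} D. Berend, \emph{Multi-invariant sets on compact abelian groups}, Trans. Amer. Math. Soc. \textbf{286} (1984), 505--535.

\bibitem[CaSD]{CaSD} J. W. S. Cassels and H. P. F. Swinnerton-Dyer, \emph{On the product of three homogeneous linear forms and indefinite ternary quadratic forms}, Philos. Trans. Roy. Soc. London Ser. A \textbf{248} (1955), 73--96.

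\bibitem[CK]{CK} E. M. Coven and M. Keane, \emph{Every compact metric space that supports a positively expansive homeomorphism is finite}, in: Dynamics and Stochastics, IMS Lecture Notes Monogr. Ser. \textbf{48} (2006), 304--305.

\bibitem[EKL]{EKL} M. Einsiedler, A. Katok and E. Lindenstrauss, \emph{Invariant measures and the set of exceptions to Littlewood's conjecture}, Ann. of Math. \textbf{164} (2006), 513--560.

\bibitem[EK]{EK} M. Einsiedler and D. Kleinbock, \emph{Measure rigidity and $p$-adic Littlewood-type problems}, Compos. Math. \textbf{143} (2007), 689--702.

\bibitem[EL]{EL} M. Einsiedler and E. Lindenstrauss, \emph{On measures invariant under tori on quotients of semisimple groups}, Ann. of Math. \textbf{181} (2015), 993--1031.

\bibitem[Fu]{Fu} H. Furstenberg, \emph{Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation}, Math. Systems Theory \textbf{1} (1967), 1--49.

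\bibitem[HH]{HH} S. Harrap and A. Haynes, \emph{The mixed Littlewood conjecture for pseudo-absolute values}, Math. Ann. \textbf{357} (2013), 941--960.

\bibitem[Ka]{Ka} A. Katz, \emph{Generalizations of Furstenberg's Diophantine result}, arXiv:1607.00670.

\bibitem[Li]{Li} E. Lindenstrauss, \emph{Recent progress on rigidity properties of higher rank diagonalizable actions and applications}, arXiv:2101.11114.

\bibitem[To]{To} G. Tomanov, \emph{Values of decomposable forms at $S$-integer points and tori orbits on homogeneous spaces}, arXiv:math/0507613.

\end{thebibliography}

\end{document}
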